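\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\title{Mode stability of ultraspinning Myers--Perry black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Klein--Gordon equation on Myers--Perry black holes with $k$ equal nonzero rotation parameters in dimension $D\geq 2k+4$, where the rotation can be arbitrarily fast. We prove mode stability for every rotation parameter and every mass of the field. This covers all simply rotating black holes with $D\geq6$ and, for $D\geq 7$, their tensor-type gravitational perturbations.
\end{abstract}
\maketitle

\section{Introduction}
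\noindent The Myers--Perry metrics \cite{MP} are the analogues of the Kerr metric in $D\geq5$ spacetime dimensions. They have one rotation parameter for each independent plane of rotation. Suppose that $k\geq1$ of these equal $a\geq0$ and that the others vanish. With the mass parameter $\mu>0$, put
\[
n=D-2k-2,\qquad w=r^2+a^2,\qquad \eta=r^nw^{k-1},\qquad \Delta=w-\frac{\mu r}{\eta},\qquad \Sigma=r^2+a^2\cos^2\theta .
\]
The metric is
\begin{equation}\label{metric}
-dt^2+\frac{\mu r}{\eta\Sigma}(dt-a\sin^2\theta\,\varpi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+w\sin^2\theta\,d\Omega_{2k-1}^2+r^2\cos^2\theta\,d\Omega_n^2 ,
\end{equation}
where $0\leq\theta\leq\frac\pi2$ and $\varpi$ is the one-form dual to the unit Hopf field $\partial_\phi$ on $\mathbb S^{2k-1}$. For $k=1$ the black hole is called \emph{simply rotating}.

We assume throughout that $n\geq2$, that is, $D\geq2k+4$. Then $\Delta$ is increasing and has a simple positive zero $r_+$, the event horizon, for \emph{every} $a$. So, unlike Kerr, these black holes can spin arbitrarily fast, and for large $a$ they are called \emph{ultraspinning} \cite{EM}. We study the equation
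\begin{equation}\label{KG}
\Box\Psi=\kappa^2\Psi,\qquad \kappa\geq0,
\end{equation}
in the exterior $r>r_+$. Its conserved energy is indefinite, so waves can extract energy from the black hole. The question is whether this superradiance produces growing solutions.

\subsection{Mode stability}
Eq.~\eqref{KG} separates \cite{FKK}. Let $\Psi=e^{-i\omega t}R(r)\Theta(\theta)Y_1Y_2$. Here $Y_1$ is a spherical harmonic of degree $\ell$ on $\mathbb S^{2k-1}$ with $\partial_\phi Y_1=imY_1$, $|m|\leq\ell$, and $Y_2$ is one of degree $j$ on $\mathbb S^n$. Put
\[
C=\ell(\ell+2k-2)-m^2\geq(2k-2)|m|,\qquad J=j(j+n-1),\qquad \varrho=\sin^{2k-1}\theta\cos^n\theta .
\]
With a separation constant $\lambda$ one obtains
\begin{gather}
-\frac1\varrho(\varrho\Theta')'+\Big[\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2+C\cot^2\theta+J\tan^2\theta+\kappa^2a^2\cos^2\theta\Big]\Theta=\lambda\Theta,\label{ang}\\
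(\eta\Delta R')'+\eta\Big(\frac{K^2}{\Delta}-L\Big)R=0,\qquad K=\omega w-am,\qquad L=\lambda+\frac{Cr^2}{w}+\frac{Jw}{r^2}+\kappa^2r^2 .\label{rad}
\end{gather}
For $\Im\omega>0$ let $p=\sqrt{\omega^2-\kappa^2}$ with $\Im p>0$, and extend $p$ continuously to real $\omega$. For large complex $r$, the function $v=(\eta\Delta)^{1/2}R$ satisfies
\begin{equation}\label{normal}
v''=\Big(-p^2+\frac{\nu}{r^2}+O(|r|^{-3})\Big)v,\qquad \nu=\lambda+C+J+2am\omega-\kappa^2a^2+\tfrac14(D-2)(D-4).
\end{equation}
If $p=0$, then Eq.~\eqref{ang} gives $\lambda+2am\omega-\kappa^2a^2\geq0$. Hence $\nu\geq2$, and $v$ behaves like one of the powers $r^{1/2\pm\sqrt{\nu+1/4}}$.

A \emph{mode} of frequency $\omega$, $\Im\omega\geq0$, is a separated solution $\Psi\neq0$ which is smooth in the angles, ingoing at the horizon and outgoing at infinity. The last two conditions mean that
\begin{align}
&(r-r_+)^{iK(r_+)/\Delta'(r_+)}R(r)\ \text{ is analytic at } r_+,\label{bcH}\\
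&v=c_\infty e^{ipr}\big(1+O(r^{-1})\big)\ \text{ if } p\neq0,\qquad v\to0\ \text{ if } p=0\qquad(r\to\infty).\label{bcI}
\end{align}
We write $c_+$ for the value at $r_+$ of the function in \eqref{bcH}. Both $c_+$ and $c_\infty$ are nonzero. Eq.~\eqref{KG} is called \emph{mode stable} if it has no modes with $\Im\omega\geq0$. Complex conjugation replaces $(\omega,m)$ by $(-\bar\omega,-m)$, so we may always assume $\Re\omega\geq0$.

\subsection{Known results}
On Kerr, mode stability for $\kappa=0$ is due to Whiting \cite{Wh}, and on the real axis to Shlapentokh-Rothman \cite{SR15}. It is an essential input to the decay theorem of \cite{DRS}. For suitable $\kappa>0$ it fails \cite{SR14}. Hintz \cite{Hi} recently proved mode stability for scalar waves on all subextremal Kerr--de Sitter spacetimes.

For Myers--Perry black holes the main rigorous results concern $D=5$. Cveti\v c, Gibbons, Pope and Whiting \cite{CGPW} excluded growing massless modes. See \cite{LMTT,Pe} for decay estimates and \cite{GG} for a positive cosmological constant. In five dimensions, as in four, the radial equation is of Heun type, and Whiting's transformation exploits this.

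For $D\geq6$ that structure is lost, and the number of singular points grows with $D$. Stability of simply rotating black holes for all $a$ has been expected since the computations of Morisawa and Ida \cite{MI} and of Cardoso, Siopsis and Yoshida \cite{CSY}. There are similar computations for massive fields \cite{CY,LLH} and for tensor-type gravitational perturbations \cite{KKZ}. Cardoso and Yoshida \cite{CY} also gave an analytic argument, based on the absence of potential wells. However, Igata \cite{Ig} found that for $D=6$ and large $a$ there are stable bound orbits, even for massless particles. Moreover, numerical work shows that ultraspinning black holes are unstable in other gravitational sectors \cite{DFMS,Sa}. We know of no proof of mode stability for all $a$ in any dimension $D\geq6$.

\subsection{Content of the paper}
Our method resembles that of Costin, Donninger and Xia \cite{CDX}, who proved the mode stability of a self-similar wave map. They confine a ratio of Taylor coefficients, which obeys a discrete Riccati equation, to explicit discs around a \emph{quasi-solution}. They do this on the boundary of the spectral region and reach the interior by the argument principle. Eq.~\eqref{rad} has no three-term recurrence, so we work with the logarithmic derivative of $R$. For real $\omega$, each boundary condition confines this quantity to its own family of discs, and the two families become disjoint at the zero of $K$. A degree argument then treats $\Im\omega>0$.

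Invariant discs for Riccati equations also appear in \cite{FS}. The splitting at the zero of $K$, the form of the current in Section \ref{outer}, and the deformation to $a=0$ follow \cite{Hi}. Section \ref{inner} uses the classical Sonin--P\'olya function \cite[\S7.31]{Sz}. The main new step is a comparison, uniform in all parameters, of the losses near the horizon with the strength of the barrier around the zero of $K$. It remains valid when there is a potential well. No computer assistance is needed.

\begin{Theorem}\label{main}
Let $k\geq1$ and $D\geq2k+4$. For all $\mu>0$, $a\geq0$ and $\kappa\geq0$, the Klein--Gordon equation \eqref{KG} on the Myers--Perry black hole \eqref{metric} is mode stable.
\end{Theorem}

We note two consequences. For $k=1$ and $D\geq7$, tensor-type gravitational perturbations satisfy Eqs.~\eqref{ang}, \eqref{rad} with $\kappa=0$ and $j\geq2$, see \cite{KKZ}. Hence they have no modes with $\Im\omega\geq0$, for any $a$. Next, a wave vector of length $\kappa$ along flat extra dimensions acts as a mass. Hence the black branes built from \eqref{metric} have no growing scalar modes, as predicted for $k=1$ in \cite{CY}. We make no claim for unequal nonzero rotation parameters or for $D<2k+4$.

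Call a real frequency \emph{superradiant} if $|\omega|>\kappa$ and $\omega K(r_+)<0$. Theorem \ref{main} is the union of three statements.

\begin{Theorem}\label{T1}
There are no modes with a real frequency that is not superradiant.
\end{Theorem}

\begin{Theorem}\label{T2}
There are no modes with a superradiant frequency.
\end{Theorem}

\begin{Theorem}\label{T3}
There are no modes with $\Im\omega>0$.
\end{Theorem}

\section{Proof of Theorem \ref{T1}}
Let $\omega\geq0$. By Eq.~\eqref{ang}, $\lambda$ is real and nonnegative. So Eq.~\eqref{rad} has real coefficients, and the flux
\[
\mathcal F=\eta\Delta\Im(R'\bar R)=\Im(v'\bar v)
\]
is constant. At the horizon we find
\begin{equation}\label{flux}
\mathcal F=-\eta(r_+)K(r_+)|c_+|^2 .
\end{equation}
If $\omega>\kappa$, then \eqref{bcI} gives $\mathcal F=p|c_\infty|^2>0$. Thus $K(r_+)<0$ and $\omega$ is superradiant.

If $\omega\leq\kappa$, then \eqref{bcI} gives $\mathcal F=0$. Thus $K(r_+)=0$ and $K=\omega(r^2-r_+^2)$. Since $\Delta-r^2$ is increasing, we have $\Delta\geq r^2-r_+^2$, and hence $K^2/\Delta\leq\kappa^2r^2\leq L$. Multiply Eq.~\eqref{rad} by $\bar R$ and integrate. The boundary terms vanish, and
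\[
\int_{r_+}^\infty\eta\Big[\Delta|R'|^2+\Big(L-\frac{K^2}\Delta\Big)|R|^2\Big]dr=0 .
\]
So $R$ is constant, which contradicts \eqref{bcI}. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Preparatory remarks}
Suppose that there is a mode with $\omega>\kappa$ and $K(r_+)<0$. Then $m>a\omega>0$. By scaling we may take $r_+=1$. Write
\[
x=r^2,\qquad K=\omega(x-X),\qquad X=r_*^2=\frac{am}\omega-a^2>1,\qquad K_+=|K(1)|=\omega(X-1).
\]
Put $f=\Delta/w$ and $\chi=1-f=\mu r^{1-n}w^{-k}$. The functions $\eta$, $\Delta$ and $f$ are increasing, and for $r\geq1$
\begin{equation}\label{geo}
0<\chi\leq\frac1r,\qquad rf'\geq\chi,\qquad r\Delta'>(n-1)w\chi .
\end{equation}
Finally, let
\[
\lambda_0=(m-a\omega)^2=\frac{\omega^2X^2}{a^2},\qquad \Xi=\sqrt{m^2-a^2\omega^2}=\frac{\sqrt{\lambda_0(X+2a^2)}}{r_*}.
\]
Apart from $\lambda\geq0$, the only information that we need from the angular equation is the following bound, proved in \S\ref{A1}.

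\begin{Lemma}\label{Lang}
We have $\lambda\geq\lambda_0+(2j+n+1)\,\Xi$.
\end{Lemma}

In particular, $\gamma:=\lambda_0/\lambda$ and $\varepsilon:=1-\gamma$ lie in $(0,1)$, and
\begin{equation}\label{zp}
\lambda\varepsilon\geq(2j+3)\,\Xi .
\end{equation}

\medskip\noindent\textbf{Outline of the proof.}
Introduce the variable $s$ by $\partial_s=\eta\Delta\,\partial_r$. Eq.~\eqref{rad} becomes
\begin{equation}\label{rads}
R_{ss}+\eta^2HR=0,\qquad H=K^2-\Delta L .
\end{equation}
By \eqref{flux} we have $\mathcal F>0$, so $R$ has no zeros. The ratio $z=R_s/R$ solves the Riccati equation $z_s+z^2+\eta^2H=0$. We show that the condition at infinity forces $\Re z(r_*)\leq0$ (Proposition \ref{Pout}), while the condition at the horizon forces $\Re z(r_*)>0$ (Proposition \ref{Pin}). This contradiction proves the theorem.

\subsection{The outer region}\label{outer}
We need an elementary fact, proved in \S\ref{A2}.

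\begin{Lemma}\label{Lconc}
Let $b=r\eta'/\eta=n+2(k-1)x/w$. Then $(2+b)\Delta/(x-1)$ is nonincreasing for $r>1$.
\end{Lemma}

\begin{Proposition}\label{Pout}
We have $\Re z(r_*)\leq0$.
\end{Proposition}

\begin{proof}
Put $P=\eta K$ and $B=\eta^2\Delta L$, so that $R_{ss}=(B-P^2)R$. For $r\geq r_*$,
\[
P_s=\omega\eta^2\Delta\,r\,\big[2+(1-X/x)b\big]>0 .
\]
Let $h=1/r$, $M=hP/P_s$ and $\zeta=R_s-iPR$, and define
\[
Q=M\big(|\zeta|^2-B|R|^2\big)+h\Re(R_s\bar R)-\tfrac12h_s|R|^2 .
\]
For $r>r_*$, the inequality $Q\leq0$ says that $z$ lies in an explicit disc around the quasi-solution $iP-P_s/(2P)$. We prove this inequality.

From $\zeta_s=BR-iP\zeta-iP_sR$ we obtain
\begin{align*}
\big(|\zeta|^2-B|R|^2\big)_s&=-B_s|R|^2-2P_s\Im(\zeta\bar R),\\
\big(\Re(R_s\bar R)\big)_s&=|\zeta|^2+2P\Im(\zeta\bar R)+B|R|^2 .
\end{align*}
The mixed terms cancel in $Q_s$ by the choice of $M$. For $r>r_*$ this leaves
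\begin{equation}\label{Qs}
Q_s=\frac1P\Big(\frac{hP^2}{P_s}\Big)_s|\zeta|^2-\Big[P\Big(\frac{hB}{P_s}\Big)_s+\frac12h_{ss}\Big]|R|^2 .
\end{equation}
We check the three signs.

(i) We have
\[
\frac{hP^2}{P_s}=\omega\cdot\frac{x-X}{x-1}\cdot\frac{x-1}{(2+b)\Delta}\cdot\frac{2+b}{c+b},\qquad c=\frac{2x}{x-X}.
\]
The first quotient increases because $X>1$, and the second is nondecreasing by Lemma \ref{Lconc}. The third is nondecreasing because $c\geq2$ decreases and $b$ is nondecreasing.

(ii) The function
\[
\frac{hB}{P_s}=\frac{\lambda/x+C/w+Jw/x^2+\kappa^2}{\omega\,[2+(1-X/x)b]}
\]
is nonincreasing.

(iii) The function $h_s=-r^{n-2}w^kf$ is decreasing, since $n\geq2$.

Hence $Q_s\geq0$ for $r>r_*$. As $r\to\infty$ we have $M\sim r^{2-D}/(D-2)$, $|R|^2\sim|c_\infty|^2r^{2-D}$ and
\[
\zeta=\big(i(p-\omega)+O(r^{-1})\big)r^{D-2}R,\qquad B=\big(\kappa^2+O(r^{-2})\big)r^{2D-4}.
\]
Since $0<p\leq\omega$, it follows that
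\[
\lim_{r\to\infty}Q=\frac{(\omega-p)^2-\kappa^2}{D-2}\,|c_\infty|^2=\frac{2p(p-\omega)}{D-2}\,|c_\infty|^2\leq0 .
\]
So $Q\leq0$ on $[r_*,\infty)$. At $r_*$ we have $M=0$, and therefore $h\Re z\leq h_s/2<0$.
\end{proof}

\subsection{The inner region}\label{inner}
The function $K^2-\lambda\Delta$ is strictly decreasing on $[1,r_*]$ and has exactly one zero $r_1$ there. Since $L\geq\lambda$, we have $H<0$ on $(r_1,r_*]$. In $(1,r_1)$ there may be a second barrier, followed by a well. We call the parameters \emph{exceptional} if
\[
n=2,\qquad j\geq1,\qquad \gamma\geq\tfrac89 .
\]
The next two lemmas are proved in \S\ref{A3} and \S\ref{A4}. The first shows that only exceptional parameters can produce a well. The second measures the barrier $(r_1,r_*)$.

\begin{Lemma}\label{Lwell}
If the parameters are not exceptional, then $H'<0$ at every point of $(1,r_*)$ where $H\geq0$.
\end{Lemma}

\begin{Lemma}\label{Lbar}
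Let $E=K_+\eta(r_1)^2/\eta(1)$ and $r_2=\sqrt{(r_1^2+X)/2}$. Then
\begin{equation}\label{bar1}
2\int_{r_1}^{r_*}\eta^2|H|\,ds>E .
\end{equation}
For exceptional parameters we also have
\begin{equation}\label{bar2}
2\int_{r_1}^{r_2}\eta^2|H|\,ds>E,\qquad \int_{r_2}^{r_*}\eta\sqrt{|H|}\,ds\geq\sqrt J\int_1^{r_1}\frac{dr}{r\sqrt f}.
\end{equation}
Here $ds=dr/(\eta\Delta)$, and the limits of integration are values of $r$.
\end{Lemma}

\begin{Proposition}\label{Pin}
We have $\Re z(r_*)>0$.
\end{Proposition}

\begin{proof}
(I) \emph{Removal of the well.} If the parameters are not exceptional, put $\sigma=1$ and $\tilde H=H$. If they are exceptional, put
\[
\tilde H=H+J\Delta w/x=K^2-\lambda\Delta-Cfx-\kappa^2x\Delta ,
\]
which is strictly decreasing on $[1,r_*]$. In this case let $\sigma$ be the solution of
\[
\sigma_{ss}=B_J\sigma,\qquad B_J=\eta^2J\Delta w/x,
\]
that is analytic at $r=1$ with $\sigma(1)=1$. Both $\sigma$ and $B_J$ are increasing. Therefore $\sigma_s^2-B_J\sigma^2$ decreases from the value $0$ at the horizon. This gives $\sigma_s/\sigma\leq\sqrt{B_J}$, and so
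\begin{equation}\label{sig}
\log\sigma(r_1)\leq\sqrt J\int_1^{r_1}\frac{dr}{r\sqrt f}.
\end{equation}

In both cases (using Lemma \ref{Lwell} in the first) there is $r_0\in(1,r_1]$ such that $\tilde H$ decreases on $[1,r_0]$, $\tilde H(r_0)=0$, and $H\leq0$ on $[r_0,r_*]$. With $\partial_\xi=\Delta\partial_r$, the function $\tilde R=R/\sigma$ solves
\begin{equation}\label{fric}
(\eta\sigma^2\tilde R_\xi)_\xi+\eta\sigma^2\tilde H\tilde R=0 .
\end{equation}

(II) \emph{Estimate at $r_0$.} For any real $\alpha$, the function $\psi=\Re(e^{i\alpha}\tilde R)$ is a real solution of Eq.~\eqref{fric}. On $(1,r_0]$ it satisfies
\[
(\psi_\xi^2+\tilde H\psi^2)_\xi=\tilde H_\xi\,\psi^2-2\big(\log(\eta\sigma^2)\big)_\xi\,\psi_\xi^2\leq0 .
\]
By \eqref{bcH}, $\tilde R_\xi=iK_+\tilde R+o(1)$ as $r\to1$, so that $\psi_\xi^2+\tilde H\psi^2\to K_+^2|c_+|^2$. Choose $\alpha$ such that $\psi_\xi(r_0)=|\tilde R_\xi(r_0)|$. Together with \eqref{flux}, this yields
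\begin{equation}\label{sonin}
|\tilde R_\xi(r_0)|^2\leq K_+^2|c_+|^2=K_+\mathcal F/\eta(1).
\end{equation}

(III) \emph{The disc.} Let $\varphi$ be the real solution of Eq.~\eqref{rads} with $\varphi=1$ and $\varphi_s=\sigma_s/\sigma\geq0$ at $r_0$. Since $H\leq0$, we have $\varphi\geq1$ and $\varphi_s\geq0$ on $[r_0,r_*]$. The Wronskian $\varphi R_s-\varphi_sR$ is constant and equals $(\sigma\eta\tilde R_\xi)(r_0)$. By \eqref{sonin} and $r_0\leq r_1$, its squared modulus is at most $E\sigma(r_1)^2\mathcal F$. Dividing by $\varphi^2|R|^2$ and using $\mathcal F=|R|^2\Im z$, we find
\[
\Big|z-\frac{\varphi_s}\varphi\Big|^2\leq\frac{E\sigma(r_1)^2}{\varphi^2}\,\Im z .
\]
So $z$ lies in a disc of diameter $E\sigma(r_1)^2/\varphi^2$ that touches the real axis at $\varphi_s/\varphi$. With $U=\varphi\varphi_s$, this gives
\begin{equation}\label{disc}
\Re z\geq\frac{2U-E\sigma(r_1)^2}{2\varphi^2}\qquad\text{on }[r_0,r_*].
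\end{equation}

(IV) \emph{Crossing the barrier.} On $[r_0,r_*]$ we have $U\geq0$ and $U_s=\varphi_s^2+\eta^2|H|\varphi^2$. Hence
\[
U_s\geq\eta^2|H|\qquad\text{and}\qquad U_s\geq2\eta\sqrt{|H|}\,U .
\]
If the parameters are not exceptional, the first inequality and \eqref{bar1} give $2U(r_*)>E$. If they are exceptional, use the first inequality on $[r_1,r_2]$ and the second on $[r_2,r_*]$. Then \eqref{bar2} and \eqref{sig} give $2U(r_*)>E\sigma(r_1)^2$. In both cases the claim follows from \eqref{disc}.
\end{proof}

\section{Proof of Theorem \ref{T3}}
We fix $D,k,\mu,\kappa,\ell,m,j$ and let $a$ vary in an interval $[0,a_0]$. The horizon radius $r_+$ depends continuously on $a$.

\subsection{A priori bounds}

\begin{Lemma}\label{Lapr}
A mode with $\Im\omega>0$ satisfies $|\omega|\leq a|m|/w(r_+)$. In particular, there is no such mode for $a=0$.
\end{Lemma}

\begin{proof}
Normalize $\int|\Theta|^2\varrho\,d\theta=1$, and express $\lambda$ by testing Eq.~\eqref{ang} with $\varrho\bar\Theta$. Then test Eq.~\eqref{rad} with $\bar R$. There are no boundary terms, because $R$ vanishes like a positive power of $r-r_+$ and decays exponentially at infinity. The result is an equation $A_2\omega^2+A_1\omega+A_0=0$ with real coefficients, where
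\[
A_2\geq\int\eta\Big(\frac{w^2}\Delta-a^2\Big)|R|^2dr>0,\qquad A_0\leq m^2\int\eta\Big(\frac{a^2}\Delta-1\Big)|R|^2dr .
\]
As $\omega$ is not real, $|\omega|^2=A_0/A_2$. Now use $\frac{a^2}\Delta-1\leq\frac{a^2}{w^2}\big(\frac{w^2}\Delta-a^2\big)$ and $w\geq w(r_+)$.
\end{proof}

\begin{Lemma}\label{Lgap}
For every $\Lambda>0$ there is $\delta>0$ such that there is no mode with $a\in[0,a_0]$, $|\lambda|\leq\Lambda$ and $0<\Im\omega\leq\delta$.
\end{Lemma}

\begin{proof}
Otherwise Lemma \ref{Lapr} yields a sequence of modes with $(a_i,\omega_i,\lambda_i)\to(a,\omega,\lambda)$, where $\Im\omega_i>0$ and $\omega$ is real. By symmetry we may assume $\Re\omega_i\geq0$. The limit $\lambda$ is an eigenvalue of Eq.~\eqref{ang}. Normalize $c_+=1$. Then the radial functions $R_i$ converge locally uniformly to the solution $R$ of the limiting equation that satisfies \eqref{bcH} with $c_+=1$. We claim that $R$ also satisfies \eqref{bcI}. This contradicts Theorems \ref{T1} and \ref{T2}.

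If $p\neq0$, the claim holds because the solution $v\sim e^{ipr}$ of Eq.~\eqref{normal} is continuous in the parameters on $\{\Im p\geq0,\ p\neq0\}$.

If $p=0$, continue the solutions $v_i$ through the region of large $|r|$ to the ray $r=e^{i\pi/4}y$, $y\geq y_0$. Since $0<\arg p_i\leq\pi/2$, they decay along this ray. Eq.~\eqref{normal} gives
\[
\partial_y^2|v_i|^2=2|\partial_yv_i|^2+2\Big(\Im(p_i^2)+\frac{\Re\nu_i}{y^2}+O(y^{-3})\Big)|v_i|^2 .
\]
Here $\Im(p_i^2)\geq0$ and $\nu_i\to\nu\geq2$. So for some $y_0$ independent of $i$, and all large $i$, the function $|v_i|^2$ is convex on $[y_0,\infty)$. It is therefore nonincreasing there. Hence the limit $v$ is bounded on the ray and must be the solution that behaves like $r^{1/2-\sqrt{\nu+1/4}}$. This proves the claim.
\end{proof}

\subsection{The degree argument}
Let $W_1(a;\omega,\lambda)$ be the Wronskian, at $\theta=\pi/4$, of the solutions of Eq.~\eqref{ang} with leading terms $\theta^\ell$ at $0$ and $(\frac\pi2-\theta)^j$ at $\frac\pi2$. Let $W_2(a;\omega,\lambda)$ be the Wronskian, at $r=2r_+$, of the solutions of Eq.~\eqref{rad} with $c_+=1$ and with $c_\infty=1$. For $\Im\omega>0$, the map $W=(W_1,W_2)$ is jointly continuous and is holomorphic in $(\omega,\lambda)$. Its zeros correspond to the modes.

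Suppose that $W(a_0;\omega_0,\lambda')=0$ with $\Im\omega_0>0$. Choose $\Omega$ larger than the bound of Lemma \ref{Lapr} for all $a\in[0,a_0]$. For $|\omega|\leq\Omega$, the operator in Eq.~\eqref{ang} is a uniformly bounded perturbation of the self-adjoint operator obtained for $a=0$. The eigenvalues of the latter are
\[
(\ell+j+2q)(\ell+j+2q+D-3)-C-J,\qquad q=0,1,2,\dots,
\]
and their gaps tend to infinity. So there is $\Lambda>|\lambda'|$ such that $W_1\neq0$ for $|\lambda|=\Lambda$, $|\omega|\leq\Omega$ and $a\in[0,a_0]$. Take $\delta<\Im\omega_0$ as in Lemma \ref{Lgap}, and let
\[
\mathcal U=\{|\omega|<\Omega,\ \Im\omega>\delta\}\times\{|\lambda|<\Lambda\}\subset\mathbb C^2 .
\]

The map $W(a;\cdot)$ has no zero on $\partial\mathcal U$ for any $a\in[0,a_0]$. Its Brouwer degree on $\mathcal U$ is thus independent of $a$, and it vanishes at $a=0$ by Lemma \ref{Lapr}. On the other hand, the zeros of $W(a_0;\cdot)$ in $\mathcal U$ form a compact analytic set, which is therefore finite. An isolated zero of a holomorphic map has positive local degree. So the degree at $a_0$ is positive, a contradiction. \qed

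\section{Appendix}

\subsection{Proof of Lemma \ref{Lang}}\label{A1}
We have
\[
\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2=\lambda_0+(m^2-a^2\omega^2\sin^2\theta)\cot^2\theta\geq\lambda_0+\Xi^2\cot^2\theta
\]
and $C\geq(2k-2)m\geq(2k-2)\Xi$. Hence, for normalized $\Theta$,
\[
\lambda-\lambda_0\geq\int_0^{\pi/2}\Big(|\Theta'|^2+\big[\Xi(\Xi+2k-2)\cot^2\theta+J\tan^2\theta\big]|\Theta|^2\Big)\varrho\,d\theta .
\]
An integration by parts shows that the right-hand side equals
\[
\int_0^{\pi/2}\big|\Theta'-(\Xi\cot\theta-j\tan\theta)\Theta\big|^2\varrho\,d\theta+(2j+n+1)\Xi+2kj .
\]
The boundary terms vanish because $\ell\geq m\geq1$ and $n\geq2$. \qed

\subsection{Proof of Lemma \ref{Lconc}}\label{A2}
We have $(2+b)\Delta=(n+2k)(x+A)f$ with $A=\frac{n+2}{n+2k}a^2\leq a^2$. This function vanishes at $x=1$, so it suffices to show that it is concave in $x$. Equivalently, $G=(x+A)x^{-q}w^{-k}$ must be convex, where $q=\frac{n-1}2\geq\frac12$. Put
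\[
\alpha=\frac{x+A}x\geq1,\qquad \beta=\frac{x+A}w\geq\frac{n+2}{n+2k}\geq\frac2{k+1},\qquad S=q\alpha+k\beta .
\]
Differentiation gives
\[
(x+A)^2\,G_{xx}/G=S^2-2S+q\alpha^2+k\beta^2 .
\]
If $k=1$, then $\beta=1$ and the right-hand side is at least $(S-1)^2$. If $k\geq2$, then $S\geq\frac12+\frac43=\frac{11}6$, and the right-hand side is at least $-\frac{11}{36}+\frac12>0$. \qed

\subsection{Proof of Lemma \ref{Lwell}}\label{A3}
Suppose that $H\geq0$ and $H'\geq0$ at some point of $(1,r_*)$. Put $\iota=Jw/(\lambda x)$, so that
\[
H=K^2-Cfx-\kappa^2x\Delta-\lambda\Delta(1+\iota).
\]
The first three terms have nonpositive derivatives, and $r\iota'\geq-2\iota$. So $H'\geq0$ implies $2\iota\Delta\geq r\Delta'(1+\iota)$. By \eqref{geo},
\begin{equation}\label{w1}
2\iota f>(n-1)\chi(1+\iota).
\end{equation}
In particular, $j\geq1$. Next, $H\geq0$ and $K^2\leq\omega^2X^2=a^2\lambda_0$ give $f(1+\iota)\leq\gamma$, that is,
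\begin{equation}\label{w2}
\iota f\leq\chi-\varepsilon .
\end{equation}
Comparing \eqref{w1} and \eqref{w2}, we find $n-1<2$, so $n=2$. Now \eqref{w1} reads $\iota(2-3\chi)>\chi$. Thus $\chi<\frac23$, and by \eqref{w2},
\[
\varepsilon<\chi-\frac{\chi(1-\chi)}{2-3\chi}=\frac19-\frac{2(3\chi-1)^2}{9(2-3\chi)}\leq\frac19 .
\]
So the parameters are exceptional. \qed

\subsection{Proof of Lemma \ref{Lbar}}\label{A4}
A subscript $1$ denotes the value at $r_1$. Put $u=x_1/X\in(0,1)$.

(I) \emph{Upper bound for $E$.} At $r_1$ we have $\lambda w_1f_1=K_1^2=a^2\lambda_0(1-u)^2$. Hence
\begin{equation}\label{f1}
f_1\leq\gamma(1-u)^2,\qquad \chi_1\geq\varepsilon+\gamma u\geq\max\{\varepsilon,u\}.
\end{equation}
By \eqref{geo}, $1-1/r_1\leq f_1$. Therefore
\[
x_1-1\leq2x_1f_1\leq2x_1(1-u)^2=2u(1-u)(X-x_1)\leq\tfrac12(X-x_1),
\]
and so $K_+\leq\frac32\omega(X-x_1)$. Since $\eta=\mu r/(w\chi)$ and $\chi(1)=1$, we also have $\eta_1/\eta(1)\leq r_1/\chi_1\leq\chi_1^{-2}$. Altogether,
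\begin{equation}\label{Eup}
E\leq\frac{3\,\omega\,\eta_1(X-x_1)}{2\chi_1^2}.
\end{equation}

(II) \emph{Lower bound for the barrier.} On $[r_1,r_*]$ use the variable $\tau=(x-x_1)/(X-x_1)\in[0,1]$. The point $r_2$ corresponds to $\tau=\frac12$. We have $K^2=K_1^2(1-\tau)^2\leq\lambda\Delta(1-\tau)^2$, so
\begin{equation}\label{Hlow}
|H|\geq\lambda\Delta\,(2\tau-\tau^2).
\end{equation}
Moreover $\eta\geq\eta_1x/x_1$ and $r\geq r_*\sqrt\tau$. Thus, for $0<\tau_0\leq1$,
\[
2\int_{\tau\leq\tau_0}\eta^2|H|\,ds\geq\frac{\lambda\eta_1r_*(X-x_1)}{x_1}\,I(\tau_0),\qquad I(\tau_0)=\int_0^{\tau_0}\sqrt\tau\,(2\tau-\tau^2)\,d\tau .
\]
Since $\Xi\geq\sqrt2\,\omega r_*$, \eqref{zp} gives $\lambda\geq\sqrt2\,(2j+3)\,\omega r_*/\varepsilon$. With \eqref{Eup} we conclude that
\begin{equation}\label{ratio}
\frac2E\int_{\tau\leq\tau_0}\eta^2|H|\,ds\geq\frac{2\sqrt2}3\,(2j+3)\,I(\tau_0)\,\frac{\chi_1^2}{\varepsilon u}.
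\end{equation}
By \eqref{f1}, the last factor is at least $1$, and it is also at least $4\gamma$.

For $\tau_0=1$ we have $I=\frac{18}{35}$. The right-hand side of \eqref{ratio} is then at least $\frac{36\sqrt2}{35}>1$, which proves \eqref{bar1}.

For $\tau_0=\frac12$ we have $I=\frac{23}{140\sqrt2}$. For exceptional parameters the right-hand side of \eqref{ratio} is then at least $\frac{10}3\cdot\frac{23}{140}\cdot\frac{32}9>1$. This proves the first inequality in \eqref{bar2}.

(III) \emph{Comparison of the exponents.} Let the parameters be exceptional, and put $T=r_*\sqrt{\lambda/(X+a^2)}$. On $[r_2,r_*]$ we have $\Delta\leq X+a^2$, $2\tau-\tau^2\geq\frac34$ and $dr\geq\frac12r_*(1-u)\,d\tau$. So \eqref{Hlow} gives
\begin{equation}\label{gain}
\int_{r_2}^{r_*}\eta\sqrt{|H|}\,ds\geq\frac{\sqrt3}8\,T(1-u).
\end{equation}
On the other hand, \eqref{geo}, \eqref{f1} and the convexity of $\artanh$ on $[0,1)$ yield
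\[
\int_1^{r_1}\frac{dr}{r\sqrt f}\leq\int_0^{f_1}\frac{df}{(1-f)\sqrt f}=2\artanh\sqrt{f_1}\leq2(1-u)\artanh\sqrt\gamma .
\]
Since $J=j(j+1)$ and $\Xi\geq\sqrt\gamma\,\lambda/T$, \eqref{zp} gives $2\sqrt J\leq2j+3\leq T\varepsilon/\sqrt\gamma$. Hence
\begin{equation}\label{loss}
\sqrt J\int_1^{r_1}\frac{dr}{r\sqrt f}\leq T(1-u)\,\frac{(1-\gamma)\artanh\sqrt\gamma}{\sqrt\gamma}.
\end{equation}
The last factor equals $1-\sum_{q\geq1}2\gamma^q/(4q^2-1)$, which is decreasing in $\gamma$. For $\gamma\geq\frac89$ it is therefore at most
\[
\frac{\log(3+2\sqrt2)}{6\sqrt2}<0.21<\frac{\sqrt3}8 .
\]
Comparing \eqref{gain} and \eqref{loss} proves the second inequality in \eqref{bar2}. \qed

\end{document}
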